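\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.75]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\bfW{\mathbf{W}}
\def\cL{\mathcal{L}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\txtd{\mathrm{d}}
\def\txtD{\mathrm{D}}
\def\eps{\varepsilon}

\title{The reduction principle for rough differential equations:\\
stability in the critical case and a sharp moment threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
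\maketitle

\begin{abstract}
We decide the almost sure stability of non-hyperbolic equilibria of rough differential equations (RDEs) driven by fractional Brownian motion from the Taylor coefficients of the center manifold. If the first nonlinear term of the reduced equation has order $m$, its average defines a deterministic homogeneous ODE. We prove that the equilibrium of the untruncated RDE is asymptotically stable, with center component of order $t^{-1/(m-1)}$, if and only if this ODE is asymptotically stable. We also give a criterion for instability. The dimension and the order are arbitrary, and linear multiplicative noise may act on the stable modes, subject to a moment condition. For Brownian noise we show that this condition is sharp. Beyond an explicit threshold the reduction principle is false: the equilibrium is unstable whatever the reduced equation predicts.
\end{abstract}

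\section{Introduction}

A basic use of a center manifold is to decide whether a non-hyperbolic equilibrium is stable. The deterministic theory \cite{Carr} consists of three theorems: the manifold exists, it can be approximated by polynomials, and the equation on the manifold determines the stability of the full system. The third is the reduction principle of Pliss \cite{Pliss}. In this work we prove such a principle, and find where it stops being true, for RDEs
\begin{equation}\label{rde}
\txtd Y_t=F(Y_t)\,\txtd t+G(Y_t)\,\txtd\bfW_t,\qquad F(0)=0,\quad G(0)=0 .
\end{equation}
Here $\bfW$ is the geometric lift of a fractional Brownian motion with Hurst index $H\in(1/4,1/2]$. For $H=1/2$ this is a Stratonovich equation, and to our knowledge the results are new in that case as well.

The first two theorems are available for \eqref{rde}. Center manifolds were constructed in \cite{KN,GVR}. Blessing Neam\c tu and Rudik \cite{BR} approximated them by polynomials whose coefficients are stationary solutions of RDEs, and they name stability analysis and stochastic bifurcation theory as the intended applications. However, the known stability theorems for rough equations \cite{GAS,Duc,GVR,GV} yield exponential decay and do not cover a vanishing top Lyapunov exponent. The normal forms of \cite{CKS} also exclude a zero exponent.

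The obstacle is the following. A random center manifold describes the dynamics only in a ball whose radius depends on the noise, and along a typical noise path this radius becomes arbitrarily small. It shrinks subexponentially, so the ball eventually contains any exponentially decaying solution. In the critical case the decay is polynomial at best, and solutions may leave the ball infinitely often. For example, the system $\txtd x=0$, $\txtd y=-y\,\txtd t+x^3\,\txtd\bfW$ has the stable reduced equation $\dot x=0$, but $y$ is unbounded whenever $x\ne0$. A reduction principle must therefore compare the speed of the reduced dynamics with the frequency of large excursions of the stable modes.

Write $Y=(x,y)$ for the center and stable variables. We assume that the linearization is block triangular and that its center block is a deterministic rotation, possibly the identity. Substituting the Taylor series of the center manifold into the equation for $x$ gives the reduced equation. Let $m$ be the order of its first nonlinear term. The average of this term is a deterministic homogeneous vector field $\ell$ of degree $m$. We prove two theorems.
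\begin{itemize}
\item[1)] \emph{The reduction principle} (Theorem \ref{thm:main}). Under a moment condition on the stable linear flow, the origin of \eqref{rde} is almost surely asymptotically stable with $x_t=O(t^{-1/(m-1)})$ if and only if the origin of $\xi'=\ell(\xi)$ is asymptotically stable. It is unstable if $\ell$ has a Chetaev function. For a simple zero eigenvalue or a pair of imaginary eigenvalues, a single averaged Lyapunov coefficient thus decides stability whenever it is non-zero. The moment condition always holds in the setting of \cite{BR}.
\item[2)] \emph{Its exact range of validity} (Theorem \ref{thm:sharp}). Let $H=1/2$, let $x$ force $y$ at order $k$, and let $\Lambda$ be the moment Lyapunov exponent of the stable block. For the equations of Subsection \ref{sec:sharp}, which leave $\{x=0\}$ invariant, the principle holds if $\Lambda((m-1)/k)<0$. If $\Lambda((m-1)/k)>0$ and the noise is non-degenerate, the origin is unstable whatever the reduced equation is.
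\end{itemize}
Both cases occur in the first example of \cite{BR}, taken at its critical parameter:
\begin{equation}\label{ex}
\txtd x=xy\,\txtd t,\qquad \txtd y=(-\beta_0y-x^2)\,\txtd t+\sigma y\,\txtd\bfW,\qquad\beta_0>0 .
\end{equation}
For every $\sigma$, the stable Lyapunov exponent is $-\beta_0$ and the leading order reduced equation is asymptotically stable. We show that for $H<1/2$ the origin is indeed always stable. For $H=1/2$ it is stable if $\sigma^2<2\beta_0$ and unstable if $\sigma^2>2\beta_0$.

The main new ingredient is a moment estimate for all Taylor coefficients of the manifold, which makes the Taylor approximation accurate along entire orbits. We combine it with classical ideas: averaging, stability by homogeneous approximation \cite{Hahn}, asymptotic pseudotrajectories \cite{BH}, and a shooting argument of Wa\.zewski type.

Several questions are left open. We do not treat the borderline $\Lambda((m-1)/k)=0$, nor the case $\ell=0$ apart from Appendix \ref{app:quad}. We exclude linear noise on the center block. For non-degenerate Brownian equations, a fluctuating linear flow with top exponent zero leads to recurrence rather than stability \cite{Bax}. Near a bifurcation we identify the dynamics on the natural time scale, but we do not construct bifurcating stationary solutions.

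\subsection*{Structure of the paper}
Section \ref{sec:pre} collects facts on rough flows and stationary sequences. In Section \ref{sec:main} we construct the reduced equation, compare it with the true orbits, and prove Theorems \ref{thm:main} and \ref{thm:sharp}. Section \ref{sec:app} contains examples, including an explicit formula for the first Lyapunov coefficient, and a comparison with earlier work. Appendix \ref{app:mom} verifies the moment condition. Appendix \ref{app:quad} treats quadratic noise in the center equation.

\section{Preliminaries}\label{sec:pre}

\subsection{Rough paths}
Let $W=(W^1,\dots,W^d)$ be a two-sided fractional Brownian motion with independent components and $H\in(1/4,1/2]$, and let $\bfW$ be its canonical lift \cite{CQ}. We put $W^0_t=t$ and identify $W$ with the sample point. The shift $\theta_tW=W_{t+\cdot}-W_t$ preserves the law of $W$, and $\bfW$ is a rough path cocycle over it \cite{BRS}. We use $|\cdot|$ for Euclidean and operator norms. For a homogeneous polynomial map it denotes the supremum over the unit sphere.

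\begin{lemma}\label{lem:flow}
Let $G_0,\dots,G_d$ be smooth vector fields with compact support. The equation $\txtd Y=\sum_{i=0}^dG_i(Y)\,\txtd\bfW^i$ generates a cocycle $\varphi_t(W,\cdot)$ of smooth diffeomorphisms. For all $T$ and $J$, the random variable
\[
R(W)=1+\sup_{0\le t\le T}\ \max_{1\le j\le J}\big(\|\txtD^j\varphi_t\|_\infty+\|\txtD^j\varphi_t^{-1}\|_\infty\big)
\]
has moments of all orders.
\end{lemma}
\begin{proof}
The cocycle property is shown in \cite{BRS}. Fix $\mathsf p>1/H$ close to $1/H$. Cut $[0,T]$ successively into maximal intervals on which the $\mathsf p$-variation of $\bfW$ is at most a suitable constant, and let $n(W)$ be their number. On each interval the flow is smooth, and the derivatives up to order $J$ of the flow and its inverse are bounded by a deterministic constant \cite[Proposition 11.11]{FV}. The chain rule gives $R\le C^{n(W)}$. By \cite[Theorem 6.3]{CLL}, $\mathbb P(n(W)>u)\le Ce^{-cu^\varsigma}$ for some $\varsigma>1$.
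\end{proof}

\subsection{Random dynamics}
The shift is mixing, because the increments of $W$ are Gaussian and their correlations tend to zero. We write $\theta=\theta_1$.

\begin{lemma}\label{lem:stat}
Let $X\ge0$ belong to $L^q$, where $q>0$. Almost surely, as $n\to\infty$,
\[
\max_{|i|\le n}X(\theta^iW)=O(n^{1/q}),\qquad \sum_{|i|\le n}X(\theta^iW)=O\big(n^{\max(1,1/q)}\big).
\]
Moreover, $\sum_{i\ge0}e^{-\beta i}X\circ\theta^{-i}\in L^q$ for every $\beta>0$.
\end{lemma}
\begin{proof}
Birkhoff's theorem gives $\sum_{|i|\le n}X(\theta^iW)^q=O(n)$, which bounds the maximum. For $q\ge1$ the other claims follow from Birkhoff's theorem for $X$ and Minkowski's inequality. For $q<1$ they follow from the subadditivity of $u\mapsto u^q$.
\end{proof}

\begin{definition}
The origin of \eqref{rde} is \emph{stable} if for almost every $W$ and every $\eps>0$ there is $\delta>0$ such that $|Y_0|\le\delta$ implies $\sup_{t\ge0}|Y_t|\le\eps$. It is \emph{asymptotically stable} if in addition $\sup_{|Y_0|\le\delta}|Y_t|\to0$ for some $\delta=\delta(W)>0$. It is \emph{unstable} if there is a deterministic $\eps_0>0$ such that, for almost every $W$, some solutions starting arbitrarily close to $0$ leave the ball of radius $\eps_0$.
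\end{definition}

\section{Main Results}\label{sec:main}

\subsection{Our setting}
Let $Y=(x,y)\in\R^{n_c}\times\R^{n_s}$. Put $G_0=F$, let $G_1,\dots,G_d$ be the columns of $G$, and write $G_i=(G_i^c,G_i^s)$. These vector fields are smooth and vanish at the origin. Let $B_i=\txtD_yG_i^s(0)$ and $A^s=B_0$. The \emph{stable linear flow} $\Phi_t(W)$ is the solution of $\txtd\Phi=\sum_{i=0}^dB_i\Phi\,\txtd\bfW^i$ with $\Phi_0=\mathrm{Id}$.

\begin{assumptions}\label{ass}\
\begin{itemize}
\item[(\textbf A)] The matrix $A^c=\txtD_xG_0^c(0)$ is skew-symmetric, and $\txtD_xG_i^c(0)=0$ for $i\ge1$. There are integers $k,r\ge1$ with $kr>1$ such that
\[
G_i^s(x,0)=O(|x|^k),\qquad G_i^c(0,y)=O(|y|^r),\qquad 0\le i\le d .
\]
\item[(\textbf M)] There are $p,T,C,c>0$ such that
\[
\E\prod_{i=0}^{n-1}|\Phi_T(\theta_{iT}W)|^p\le Ce^{-cn}\qquad\text{for all }n\ge1 .
\]
\end{itemize}
We set $\kappa=k-1/r>0$.
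\end{assumptions}

\begin{remark}
\begin{itemize}
\item[1)] The condition $kr>1$ makes the linearization block triangular. If it is block diagonal, one can take $k=r=2$. If $\{x=0\}$ is invariant, then $r$ is arbitrary. Any semisimple matrix with imaginary spectrum is skew-symmetric in a suitable basis.
\item[2)] If $\txtD G(0)=0$ and the spectrum of $A^s$ lies in the open left half-plane, as in \cite{KN,BR}, then (\textbf M) holds for every $p$. Criteria for $\txtD G(0)\neq0$ are given in Proposition \ref{prop:mom}.
\end{itemize}
\end{remark}

\subsection{A truncation argument}
We multiply the vector fields by a fixed smooth function that equals one near the origin and has small support inside the unit ball. This cut-off does not depend on the noise, so it does not affect stability or instability. No other truncation is used. Let $\varphi_t=(\varphi^c_t,\varphi^s_t)$ be the resulting cocycle. From now on $R$ is the variable of Lemma \ref{lem:flow}, with $J$ sufficiently large.

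Rescaling time and using self-similarity, we assume $T=1$ up to the end of Subsection \ref{sec:red}. We put $U=e^{A^c}$ and $L=\Phi_1$. For a random variable such as $L$ or $R$ we write $L_n=L(\theta^nW)$ and $R_n=R(\theta^nW)$.

\begin{lemma}\label{lem:jets}
We have $\varphi_t^s(x,0)=O(|x|^k)$, $\varphi_t^c(0,y)=O(|y|^r)$, $\txtD_x\varphi_t^c(0)=e^{tA^c}$ and $\txtD_y\varphi_t^s(0)=\Phi_t$. Moreover $|L|^{-1}\le R$, and for $0\le t\le1$ and $|x|,|y|\le1$,
\begin{equation}\label{basic}
\begin{aligned}
|\varphi_t^c-e^{tA^c}x|&\le CR(|x|^2+|x||y|+|y|^r),&\quad |\varphi_t^s|&\le CR(|x|^k+|y|),\\
|\txtD_y\varphi_t^c|&\le CR(|x|+|y|^{r-1}),& |\txtD_y\varphi_t^s-\Phi_t|&\le CR(|x|+|y|).
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
By the variational equations, the $j$-jet of the flow at $0$ depends only on the $j$-jets of the vector fields. Replacing $G_i^s(x,y)$ by $G_i^s(x,y)-G_i^s(x,0)$ preserves the $(k-1)$-jets and makes $\{y=0\}$ invariant. This proves the first claim, and the second is symmetric. The matrix $\txtD\varphi_t(0)$ is block triangular with diagonal blocks $e^{tA^c}$ and $\Phi_t$. Hence $|L|^{-1}\le|L^{-1}|\le R$. Taylor's formula gives \eqref{basic}.
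\end{proof}

\subsection{The reduced equation}
For $s\ge0$, let $\cL(s)$ be the set of random variables that belong to $L^q$ for all $q<\kappa p/s$. In particular $R\in\cL(0)$. These sets increase with $s$, and H\"older's inequality gives $\cL(s)\cL(s')\subset\cL(s+s')$. With $c$ from (\textbf M), put $\beta=c/(2p)$ and
\[
M=\sup_{n\ge0}e^{\beta n}|L_{-1}|\cdots|L_{-n}|,\qquad M^+=\sup_{n\ge0}e^{\beta n}|L_0|\cdots|L_{n-1}| .
\]
Bounding $M^p$ and $(M^+)^p$ by the corresponding sums, we get $M,M^+\in L^p\subset\cL(\kappa)$. By definition,
\begin{equation}\label{M}
M\ge1,\qquad e^\beta|L_n|M_n\le M_{n+1},\qquad\text{and hence}\quad M_n\le R_nM_{n+1}.
\end{equation}

\begin{proposition}\label{prop:taylor}
There is a unique formal power series $h(W,x)=\sum_{j\ge k}\alpha_j(W)(x)$, with $\alpha_j$ a random homogeneous polynomial map of degree $j$, such that for every $t\ge0$, almost surely,
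\begin{equation}\label{inv}
\varphi_t^s\big(W,x,h(W,x)\big)=h\big(\theta_tW,\varphi_t^c(W,x,h(W,x))\big).
\end{equation}
Define the homogeneous terms $a_j$ of the \emph{reduced flow} by
\[
\varphi_t^c\big(W,x,h(W,x)\big)=e^{tA^c}x+\sum_{j\ge2}a_j(t,W)(x).
\]
Then $|\alpha_j|\in\cL(j-1/r)$ and $\sup_{0\le t\le1}|a_j(t,\cdot)|\in\cL(j-1)$.
\end{proposition}
\begin{proof}
We first solve \eqref{inv} for $t=1$. We show by induction on $j$ that
\begin{equation}\label{ind}
|\alpha_j|\le MQ_j\qquad\text{for some }Q_j\in\cL(j-k).
\end{equation}
This implies $|\alpha_j|\in\cL(\kappa+j-k)=\cL(j-1/r)$.

Each term of $a_j(t)$ is a Taylor coefficient of $\varphi_t^c$, of degree $i$ in $x$ and $l$ in $y$, applied to $\alpha_{j_1},\dots,\alpha_{j_l}$, where $i+j_1+\dots+j_l=j$. By Lemma \ref{lem:jets}, $i\ge1$ or $l\ge r$. If the coefficients involved satisfy \eqref{ind}, the term lies in $\cL(j-i-l/r)\subset\cL(j-1)$, uniformly in $t\le1$. It can involve $\alpha_j$ itself only if $r=1$.

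In degrees below $k$ both sides of \eqref{inv} vanish. In degree $j\ge k$ the equation reads
\[
\alpha_j(\theta W)\circ U=L(W)\alpha_j(W)+P_j(W),
\]
where $P_j$ is a finite sum of terms of three types:
\begin{itemize}
\item a Taylor coefficient of $\varphi_1^s$;
\item such a coefficient applied to $\alpha_{j_1},\dots,\alpha_{j_l}$, where $l\ge1$, all indices are less than $j$, and $j_1+\dots+j_l\le j$;
\item $\alpha_i(\theta W)$, where $k\le i<j$, applied to $a_{j_1},\dots,a_{j_i}$, where $j_1+\dots+j_i=j$ and $a_1=U$.
\end{itemize}
In the third type $a_j$ occurs only if $k=1$, and then $r\ge2$. So $P_j$ involves only coefficients $\alpha$ of degree less than $j$. In the last two types we apply \eqref{ind} to the first factor $\alpha$, and the moment bounds to the other factors. The exponents add up to
\[
(j_1-k)+\sum_{n=2}^l(j_n-1/r)\le j-k,\qquad\text{respectively}\qquad (i-k)+\sum_{n=1}^i(j_n-1)=j-k .
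\]
Together with \eqref{M} this gives $|P_j|\le(M\circ\theta)\tilde Q_j$ for some $\tilde Q_j\in\cL(j-k)$. Now set
\[
\alpha_j(W)=\sum_{n\ge0}L_{-1}\cdots L_{-n}\,P_j(\theta^{-n-1}W)\circ U^{-n-1}.
\]
By \eqref{M}, $|L_{-1}|\cdots|L_{-n}|M_{-n}\le e^{-\beta n}M$. Hence $|\alpha_j|\le M\sum_{n\ge0}e^{-\beta n}\tilde Q_j\circ\theta^{-n-1}$. The series converges and solves the equation, and Lemma \ref{lem:stat} gives \eqref{ind}.

If two solutions agree below degree $j$, their difference $\Delta$ in degree $j$ satisfies $\Delta_{n+1}\circ U=L_n\Delta_n$. Thus $|\Delta_n|\le M^+e^{-\beta n}|\Delta_0|\to0$, and stationarity forces $\Delta=0$. Finally, fix $t\ge0$. The image of the formal graph of $h(\theta_{-t}W,\cdot)$ under $\varphi_t(\theta_{-t}W,\cdot)$ is a formal graph of order at least $k$ that is invariant under the time-one maps. By uniqueness it is the graph of $h(W,\cdot)$.
\end{proof}

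The processes $\alpha_j(\theta_tW)$ are the stationary coefficients of \cite{BR}. In \eqref{ind} the heavy-tailed factor $M$ is taken at the present time. For this reason, summing against the stable linear flow costs no further integrability.

\begin{assumptions}\label{ass:R}
(\textbf R) The integer $m\ge2$ is such that $a_j\equiv0$ for $2\le j<m$, and
\[
\kappa p>m-1 .
\]
\end{assumptions}
In applications $m$ is the order of the first nonlinear term of the reduced flow. The inequality in (\textbf R) implies $\sup_{t\le1}|a_m(t,\cdot)|\in L^1$.

\begin{lemma}\label{lem:ell}
The limit
\begin{equation}\label{ell}
\ell=\lim_{t\to\infty}\frac1t\,e^{-tA^c}\,\E\,a_m(t,W)
\end{equation}
exists and commutes with $e^{tA^c}$ for all $t$. Put $\ell_n(\xi)=U^{-n-1}a_m(1,\theta^nW)(U^n\xi)$. Then $\frac1n\sum_{i=0}^{n-1}\ell_i$ and $\frac1n\sum_{i=-n}^{-1}\ell_i$ converge to $\ell$ almost surely.
\end{lemma}
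\begin{proof}
Let $\tilde a(t,W)=e^{-tA^c}a_m(t,W)$. For a homogeneous polynomial map $P$ of degree $m$, let $\mathcal U_tP=e^{-tA^c}P(e^{tA^c}\cdot)$. The reduced flow is a cocycle without nonlinear terms below order $m$, so
\begin{equation}\label{add}
\tilde a(t+s,W)=\tilde a(t,W)+\mathcal U_t\tilde a(s,\theta_tW),\qquad \ell_n=\mathcal U_1^n\tilde a(1,\theta^nW).
\end{equation}
The isometry $\mathcal U_1$ is diagonalizable over $\mathbb C$, with eigenvalues $z$ of modulus one. For $f\in L^1$, Birkhoff's theorem for the product of $\theta$ with a rotation shows that the forward and backward averages of $z^if(\theta^iW)$ converge almost surely. The limits are zero or eigenfunctions of $\theta$. By mixing they equal $\E f$ if $z=1$, and $0$ otherwise. So both averages of $\ell_i$ converge to the component of $\E\tilde a(1,\cdot)$ fixed by $\mathcal U_1$. Taking expectations in \eqref{add} identifies this component with \eqref{ell}. Dividing by $s$ and letting $s\to\infty$ gives $\mathcal U_t\ell=\ell$.
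\end{proof}

We call the following deterministic equation the \emph{averaged equation}:
\begin{equation}\label{avg}
\xi'=\ell(\xi).
\end{equation}

\subsection{The general idea}
A solution with $|x|\approx\eps$ needs a time of order $\eps^{1-m}$ to change its size. During this time the coefficients $\alpha_j(\theta_tW)$ take large values. By Proposition \ref{prop:taylor}, the $j$-th term of $h$ nevertheless stays below roughly $\eps^{1/r+\lambda(j-1/r)}$, where
\[
\lambda=1-\frac{m-1}{\kappa p}.
\]
The inequality in (\textbf R) says precisely that $\lambda>0$. Each additional order of the Taylor approximation then gains a power of $\eps$, uniformly over the whole time interval. For a polynomial of high degree, the error remains negligible even after the worst amplification by the stable linear flow. What is left is an averaging problem for $x$, which we solve on both sides of time zero. Iterating forward over dyadic scales gives stability, and a shooting argument at negative times gives instability.

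\subsection{One-step estimates}
Put $b_0=k-(m-1)/p=1/r+\lambda\kappa$. Fix $b\in(1/r,b_0)$, an integer $N$ with $\lambda N\ge2(2k+m)$, and constants $K,S\ge1$. Define
\[
I_\eps=\{n\in\mathbb Z:|n|\le S\eps^{1-m}\},\qquad \cB_\eps=\{(x,y):|x|\le(K+1)\eps,\ |y|\le\eps^b\}.
\]
We abbreviate $\alpha_{j,n}=\alpha_j(\theta^nW)$ and $a_{j,n}=a_j(1,\theta^nW)$, and set
\[
(f_n,g_n)=\varphi_1(\theta^nW,\cdot),\qquad h_n=\sum_{j=k}^N\alpha_{j,n}.
\]
The notation $X\preceq\eps^s$ means that almost surely, for every $\eta>0$ and all sufficiently small $\eps$, we have $|X|\le\eps^{s-\eta}$ uniformly in $n\in I_\eps$ and $(x,y)\in\cB_\eps$. By Lemma \ref{lem:stat},
\begin{equation}\label{growth}
X\in\cL(s)\quad\Longrightarrow\quad X_n,\ X_{n+1}\preceq\eps^{-(1-\lambda)s}.
\end{equation}
In particular $R_n\preceq1$ and $M_n,M^+_n\preceq\eps^{b_0-k}$.

\begin{lemma}\label{lem:step}
We have $h_n(x)\preceq\eps^{b_0}$. Moreover, there is $c>0$ such that almost surely, for all small $\eps$, all $n\in I_\eps$ and all $(x,y)\in\cB_\eps$,
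\begin{align}
|g_n(x,y)-h_{n+1}(f_n(x,y))|&\le e^{\beta/2}|L_n|\,|y-h_n(x)|+\eps^{2k+m},\label{stepw}\\
\Big|f_n(x,y)-Ux-\sum_{j=2}^ma_{j,n}(x)\Big|&\le\eps^{1-b+c}\,|y-h_n(x)|+\eps\,e_n .\label{stepx}
\end{align}
Here $e_n=e_n(\eps,W)\ge0$ satisfies $\sum_{n\in I_\eps}e_n\to0$ as $\eps\to0$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:taylor} and \eqref{growth},
\begin{equation}\label{alpha}
\alpha_{j,n},\ \alpha_{j,n+1}\preceq\eps^{-(1-\lambda)(j-1/r)} .
\end{equation}
Hence $\eps^j\alpha_{j,n}\preceq\eps^{1/r+\lambda(j-1/r)}\le\eps^{b_0}$ for $j\ge k$. This proves the first claim, and it shows that $(x,h_n(x))\in\cB_\eps$.

\emph{Dependence on $y$.} Let $c=\frac12\min(b,br-1)>0$. By \eqref{basic}, on $\cB_\eps$ we have
\[
|f_n|\le(K+2)\eps,\qquad|\txtD_yf_n|\le\eps^{1-b+c}.
\]
Thus \eqref{alpha} gives $\txtD h_{n+1}(f_n)\preceq\eps^{b_0-1}$. The map $\Psi_n=g_n-h_{n+1}\circ f_n$ therefore satisfies $\txtD_y\Psi_n-L_n\preceq\eps^{\min(1,c)}$. Since $|L_n|^{-1}\preceq1$, it follows that $|\txtD_y\Psi_n|\le e^{\beta/2}|L_n|$ on $\cB_\eps$. By the mean value theorem it remains to prove \eqref{stepw} and \eqref{stepx} for $y=h_n(x)$.

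\emph{The Taylor remainders.} We work at the larger scale $\varrho=\eps^{1-\lambda/2}$. By \eqref{alpha}, for small $\eps$ the polynomials $\hat h_n(u)=\varrho^{-1/r}h_n(\varrho u)$ and $\hat h_{n+1}$ have homogeneous parts of norm at most one. Let
\[
\hat f_n(u,v)=\varrho^{-1}f_n(\varrho u,\varrho^{1/r}v).
\]
On bounded sets, $\hat f_n$ and its derivatives up to order $N+1$ are bounded by $CR_n$. This is clear for derivatives involving $u$, and for derivatives of order $l\ge r$ in $v$. For $0\le l<r$ it follows from $|\txtD_y^lf_n(x,y)|\le CR_n(|x|+|y|^{r-l})$. By the chain rule, the maps
\[
u\mapsto\hat f_n(u,\hat h_n(u)),\qquad
u\mapsto\Psi_n(\varrho u,h_n(\varrho u))=g_n\big(\varrho u,\varrho^{1/r}\hat h_n(u)\big)-\varrho^{1/r}\hat h_{n+1}\big(\hat f_n(u,\hat h_n(u))\big)
\]
have $C^{N+1}$-norm at most $CR_n^{N+1}\preceq1$ on the unit ball. By \eqref{inv}, the Taylor polynomial of degree $N$ of the second map vanishes. We apply Taylor's formula at $u=x/\varrho$, where $|u|\le(K+1)\eps^{\lambda/2}$. By the choice of $N$,
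\[
|\Psi_n(x,h_n(x))|\le\eps^{2k+m},\qquad\Big|f_n(x,h_n(x))-Ux-\sum_{j=2}^Na_{j,n}(x)\Big|\le\eps^{2k+m}.
\]
This proves \eqref{stepw}. It also proves \eqref{stepx} with
\[
e_n=\eps^{2k+m-1}+\sum_{j=m+1}^N(K+1)^j|a_{j,n}|\,\eps^{j-1}.
\]
Since $\kappa p>m-1$, we have $|a_j(1,\cdot)|\in L^q$ for some $q>(m-1)/(j-1)$. For $j>m$, Lemma \ref{lem:stat} gives
\[
\sum_{n\in I_\eps}|a_{j,n}|=O\big(\eps^{-(m-1)\max(1,1/q)}\big)=o(\eps^{1-j}).
\]
Hence $\sum_{n\in I_\eps}e_n\to0$.
\end{proof}

\subsection{Averaging}
For a solution $(x_t,y_t)$ and an integer $n$ we write $w_n=y_n-h_n(x_n)$.

\begin{proposition}\label{prop:track}
Let $K,S\ge1$ and $\vartheta\in(0,1)$. For almost every $W$ the following holds for all sufficiently small $\eps$. Let $n_0\le n_1$ belong to $I_\eps$, and let $(x_t,y_t)_{t\ge n_0}$ be a solution with $|w_{n_0}|\le K\eps^k$. Suppose that the solution of \eqref{avg} with $\xi(0)=\eps^{-1}U^{-n_0}x_{n_0}$ satisfies $|\xi(s)|\le K$ for $0\le s\le\eps^{m-1}(n_1-n_0)$. Then, for all real $t$ and integers $n$ in $[n_0,n_1]$,
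\begin{gather*}
\big|\eps^{-1}e^{-tA^c}x_t-\xi\big(\eps^{m-1}(t-n_0)\big)\big|\le\vartheta,\qquad|y_t|\le\eps^b,\\
|w_n|\le\eps^be^{-\beta(n-n_0)/2}+\eps^{k+m}.
\end{gather*}
\end{proposition}
\begin{proof}
Let $n_*\in[n_0,n_1]$ be an integer such that $(x_n,y_n)\in\cB_\eps$ for $n_0\le n<n_*$. We prove the estimates at all integer times up to $n_*$. They imply $(x_{n_*},y_{n_*})\in\cB_\eps$, so that induction covers $[n_0,n_1]$. All bounds below are uniform in $n_0$, $n_*$ and the solution.

\emph{Step 1: the distance to the graph.} Iterating \eqref{stepw} gives, for $n\le n_*$,
\[
|w_n|\le e^{-\beta(n-n_0)/2}M^+_{n_0}|w_{n_0}|+\eps^{2k+m}M_n\sum_{i\ge0}e^{-\beta i/2}.
\]
Since $M_n,M_n^+\preceq\eps^{b_0-k}$, this proves the bound for $w_n$. It also gives $w_n\preceq\eps^{b_0}$ and $\sum_{n=n_0}^{n_*}|w_n|\le C\eps^b$.

\emph{Step 2: the center variable.} Put $\xi_n=\eps^{-1}U^{-n}x_n$. By (\textbf R), \eqref{stepx} and Step 1,
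\begin{equation}\label{rec}
\xi_{n+1}=\xi_n+\eps^{m-1}\ell_n(\xi_n)+\tilde e_n\quad(n_0\le n<n_*),\qquad\sum_n|\tilde e_n|=o(1).
\end{equation}
Birkhoff's theorem gives $\eps^{m-1}\sum_{n\in I_\eps}|\ell_n|=O(1)$. Hence the sequences $\xi_n$ and $\xi_n^{\otimes m}$ have total variation $O(1)$. By Lemma \ref{lem:ell}, the partial sums $\eps^{m-1}\sum_{i=n_0}^{n-1}(\ell_i-\ell)$ tend to zero uniformly in $n_0,n\in I_\eps$. Regarding $\ell_i-\ell$ as a linear map on $m$-tensors and summing by parts, we obtain
\[
\xi_n=\xi_{n_0}+\eps^{m-1}\sum_{i=n_0}^{n-1}\ell(\xi_i)+o(1),\qquad n_0\le n\le n_* .
\]
The field $\ell$ is Lipschitz on the ball of radius $K+1$. The discrete Gronwall lemma therefore gives $\xi_n=\xi(\eps^{m-1}(n-n_0))+o(1)$. In particular $|x_n|\le(K+1)\eps$ for $n\le n_*$. Then $y_n=h_n(x_n)+w_n\preceq\eps^{b_0}$, which closes the induction.

\emph{Step 3: non-integer times.} For $t\in[n,n+1]$, the bounds \eqref{basic} give $x_t-e^{(t-n)A^c}x_n=o(\eps)$ and $y_t\preceq\eps^{b_0}$.
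\end{proof}

\begin{corollary}\label{cor:amp}
For almost every $W$ the following holds. Let $\xi$ solve \eqref{avg} on $[0,s_0]$. Let $x_0=\eps\xi(0)$ and $y_0=O(\eps^k)$. Then, as $\eps\to0$,
\[
\sup_{0\le t\le s_0\eps^{1-m}}\Big(\big|\eps^{-1}e^{-tA^c}x_t-\xi(\eps^{m-1}t)\big|+|y_t|\Big)\to0 .
\]
\end{corollary}
\begin{proof}
We have $w_0=O(\eps^k)$. Almost surely, Proposition \ref{prop:track} holds simultaneously for all integers $K$, $S$ and $1/\vartheta$. Apply it with $n_0=0$.
\end{proof}

\subsection{The reduction principle}\label{sec:red}
A \emph{Chetaev function} for $\ell$ is a function $V:\R^{n_c}\to\R$ that is positively homogeneous of degree one, is $C^1$ away from $0$, takes a positive value, and satisfies $\nabla V\cdot\ell>0$ on $\{V\ge0\}\setminus\{0\}$.

\begin{theorem}\label{thm:main}
Assume \textnormal{(\textbf A)}, \textnormal{(\textbf M)} and \textnormal{(\textbf R)}, and put $\nu=1/(m-1)$.
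\begin{itemize}
\item[1)] The following are equivalent.
\begin{itemize}
\item[(a)] The origin of the averaged equation \eqref{avg} is asymptotically stable.
\item[(b)] The origin of \eqref{rde} is asymptotically stable, and for almost every $W$ there are $\delta,C>0$ such that $|x_t|\le Ct^{-\nu}$ for all $t>0$ and $|Y_0|\le\delta$.
\end{itemize}
In this case the rate is exact: $\liminf_{t\to\infty}t^\nu\sup_{|Y_0|\le\delta}|x_t|>0$. Given $\eta>0$, one can choose $\delta$ such that also $|y_t|=O(t^{-k\nu+1/p+\eta})$.
\item[2)] If $\ell$ has a Chetaev function, then the origin of \eqref{rde} is unstable.
\end{itemize}
\end{theorem}
\begin{proof}
\emph{(a) implies (b).} By homogeneity there are $K,S\ge1$ such that every solution of \eqref{avg} with $|\xi(0)|\le1$ satisfies $|\xi(s)|\le K$ for $s\ge0$ and $|\xi(s)|\le1/4$ for $s\ge S$. Fix a typical $W$ and a small $\eps$. Put
\[
\eps_i=2^{-i}\eps,\qquad t_0=0,\qquad t_{i+1}=t_i+\lceil S\eps_i^{1-m}\rceil,
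\]
so that $t_{i+1}\le4S\eps_i^{1-m}$. Choose $\delta$ so small that $|Y_0|\le\delta$ implies
\begin{equation}\label{stage}
|x_{t_i}|\le\eps_i,\qquad|w_{t_i}|\le\eps_i^k
\end{equation}
for $i=0$. Suppose \eqref{stage} holds for some $i$. Apply Proposition \ref{prop:track} on $[t_i,t_{i+1}]$ at scale $\eps_i$, with constants $K$, $4S$ and $\vartheta=1/4$. It gives \eqref{stage} for $i+1$. It also gives $|x_t|\le(K+1)\eps_i$ and $|y_t|\le\eps_i^b$ on this interval, where $\eps_i\le(4S/t)^\nu$. This proves the decay rates, since $b$ may be taken arbitrarily close to $b_0$. As $\eps$ was arbitrarily small, the origin is stable.

For the lower bound, take a solution of \eqref{avg} with $|\xi(0)|=1$ and the initial datum $(t^{-\nu}\xi(0),0)$. Corollary \ref{cor:amp} gives $t^\nu|x_t|\to|\xi(1)|>0$.

\emph{(b) implies (a).} Fix a typical $W$. Let $\xi$ be any solution of \eqref{avg}, and let $s>0$ lie in its interval of existence. Applying Corollary \ref{cor:amp} to $Y_0=(\eps\xi(0),0)$ gives
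\[
|\xi(s)|=\lim_{\eps\to0}\eps^{-1}|x_{s\eps^{1-m}}|\le Cs^{-\nu}.
\]
So all solutions are global and tend to zero. By homogeneity there is $c>0$ with $|\xi(s)|\le2|\xi(0)|$ for $s\le c|\xi(0)|^{1-m}$. At later times $|\xi(s)|\le Cc^{-\nu}|\xi(0)|$. This proves (a).

\emph{Proof of 2).} By compactness of the unit sphere, we can choose $c>0$ so small that $\tilde V=V-c|\cdot|$ takes a positive value and $\nabla\tilde V\cdot\ell>0$ on $\{V\ge0\}\setminus\{0\}$. On the cone $\{\tilde V\ge0\}$, the function $V$ is comparable to $|\xi|$, and $\nabla V\cdot\ell$ is comparable to $V^m$. Hence there are $0<v_-<v_+$ such that, on this cone, $\nabla V\cdot\ell<\nu V$ where $V=v_-$, and $\nabla V\cdot\ell>\nu V$ where $V=v_+$. Consider the compact set
\[
\cA=\{\tilde V\ge0,\ v_-\le V\le v_+\}.
\]
Let $\phi_s$ be the local flow of $\ell$. Fix $s\in(0,1/2)$ so small that $\phi_{2s}$ is defined on $\cA$ and the map $\mathcal T=(1-s)^\nu\phi_s$ satisfies
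\begin{equation}\label{cross}
\tilde V\circ\mathcal T>0\text{ on }\cA,\qquad V\circ\mathcal T<v_-\text{ on }\cA\cap\{V=v_-\},\qquad V\circ\mathcal T>v_+\text{ on }\cA\cap\{V=v_+\}.
\end{equation}
The first inequality holds because $\tilde V$ increases along $\phi$. The other two follow by differentiating at $s=0$.

Let $u$ be a positive integer. A \emph{crossing at time $-u$} is a continuous path of points $(x,y)$ with $|y-h_{-u}(x)|\le u^{-k\nu}$ along which $\zeta=u^\nu U^ux$ stays in $\cA$ and runs from $\{V=v_-\}$ to $\{V=v_+\}$. Put $u'=\lfloor(1-s)u\rfloor$, and apply Proposition \ref{prop:track} on $[-u,-u']$ with $\eps=u^{-\nu}$. As $u\to\infty$, it shows that $(u')^\nu U^{u'}x_{-u'}=\mathcal T(\zeta)+o(1)$, uniformly along the crossing, and that $|w_{-u'}|\le(u')^{-k\nu}$. The inequalities \eqref{cross} are strict. Therefore there is an almost surely finite $u_0(W)\ge4$ such that, for $u\ge u_0(W)$, the image at time $-u'$ of any crossing at time $-u$ contains a crossing.

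Choose a deterministic $u_*$ for which $\Omega_0=\{u_0\le u_*\}$ has positive probability. Let $W\in\Omega_0$ and $n\ge u_*$. A radial segment in $\cA$, together with $y=h_{-n}(x)$, defines a crossing at time $-n$. Increasing $u_0$ if necessary, its points have norm at most $Cn^{-\nu}+n^{-b\nu}$ by Lemma \ref{lem:step}. We iterate $u\mapsto u'$ until $u<u_*$. This yields a solution that starts on the segment at time $-n$ and satisfies $|x_{-u}|\ge c'u_*^{-\nu}$ at a later time $-u$, where $c'=\min_\cA|\zeta|>0$.

By ergodicity, for almost every $W$ we have $\theta^nW\in\Omega_0$ for infinitely many $n$. Applying the previous paragraph to $\theta^nW$ gives initial data at time $0$ that tend to the origin and whose solutions reach the deterministic size $c'u_*^{-\nu}$.
\end{proof}

\begin{corollary}\label{cor:low}
Assume \textnormal{(\textbf A)}, \textnormal{(\textbf M)} and \textnormal{(\textbf R)}.
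\begin{itemize}
\item[1)] Let $n_c=1$, so that $\ell(\xi)=\E\,a_m(1,W)(\xi)=\ell_m\xi^m$, and suppose $\ell_m\ne0$. The origin of \eqref{rde} is asymptotically stable if $m$ is odd and $\ell_m<0$. Otherwise it is unstable.
\item[2)] Let $n_c=2$, $A^c\ne0$ and $m$ odd. Identifying $\R^2$ with $\mathbb C$, we have $\ell(\xi)=\ell_m|\xi|^{m-1}\xi$. The origin is asymptotically stable if $\operatorname{Re}\ell_m<0$ and unstable if $\operatorname{Re}\ell_m>0$.
\end{itemize}
\end{corollary}
\begin{proof}
The form of $\ell$ follows from \eqref{add} and Lemma \ref{lem:ell}. In the unstable cases take $V(\xi)=\operatorname{sign}(\ell_m)\xi$ and $V(\xi)=|\xi|$, respectively.
\end{proof}

\begin{remark}
As in the deterministic theory, one may first simplify the equation by a smooth change of variables. For instance, let $n_c=2$, $A^c\neq0$ and $k,r\ge2$, and suppose that $G^c(x,0)=O(|x|^3)$. Poincar\'e's quadratic change of $x$ removes the quadratic terms of $F^c(x,0)$, after which one can take $m=3$.
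\end{remark}

\subsection{Sharpness of the moment condition}\label{sec:sharp}
We give $x$ weight one and $y$ weight $k$. Let $\gamma_i(x)$ be the Taylor term of degree $k$ of $G_i^s(x,0)$. For $z=(x,y)$, let $\bar y_t=\bar y_t(z)$ solve the affine equation
\begin{equation}\label{affine}
\txtd\bar y_t=\sum_{i=0}^d\big(B_i\bar y_t+\gamma_i(e^{tA^c}x)\big)\,\txtd\bfW^i_t,\qquad\bar y_0=y .
\end{equation}

\begin{lemma}\label{lem:weight}
Assume \textnormal{(\textbf A)}. Suppose that all Taylor monomials of $G_i^c-\delta_{i0}A^cx$ have weight at least $m\ge2$, and let $\pi_i$ be the part of weight $m$. Then, up to monomials of weight larger than $k$ and $m$ respectively,
\[
\varphi_t^s(z)=\bar y_t,\qquad\varphi_t^c(z)=e^{tA^c}x+\sum_{i=0}^d\int_0^te^{(t-s)A^c}\pi_i(e^{sA^c}x,\bar y_s)\,\txtd\bfW^i_s .
\]
If \textnormal{(\textbf M)} holds, then $a_j\equiv0$ for $2\le j<m$. Moreover, $a_m(t,W)(x)$ is the sum of these integrals along the solution $\bar y_s=\alpha_k(\theta_sW)(e^{sA^c}x)$ of \eqref{affine}.
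\end{lemma}
\begin{proof}
Substitute $(x,y)=(\eps\xi,\eps^kv)$. The new vector fields are smooth in $(\eps,\xi,v)$, also at $\eps=0$. Their components are
\[
\delta_{i0}A^c\xi+\eps^{m-1}\big(\pi_i(\xi,v)+O(\eps)\big),\qquad B_iv+\gamma_i(\xi)+O(\eps).
\]
Solutions depend smoothly on $\eps$, and expanding at $\eps=0$ gives the two formulas. The remaining claims follow by inserting $y=h(W,x)$ and using \eqref{inv}.
\end{proof}

Now let $H=1/2$. The moment Lyapunov exponent \cite{AOP}
\[
\Lambda(p)=\lim_{t\to\infty}\frac1t\log\E|\Phi_t|^p
\]
exists by submultiplicativity. It is finite and convex in $p>0$, hence continuous. Put $[z]=|x|^k+|y|$ and $q=(m-1)/k$. We use two conditions.
\begin{itemize}
\item[(\textbf W)] $G_i^c(z)-\delta_{i0}A^cx=O(|x|\,[z]^q)$ for $0\le i\le d$.
\item[(\textbf N)] For every $z\ne0$, the law of $\bar y_1(z)$ is not carried by an affine hyperplane.
\end{itemize}
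Condition (\textbf W) says that $\{x=0\}$ is invariant near the origin and that the nonlinear terms of the center equation have weight at least $m$. Condition (\textbf N) holds, for example, if $\bar y_1(z)$ has a density for every $z\ne0$.

\begin{theorem}\label{thm:sharp}
Let $H=1/2$ and $m\ge2$. Assume \textnormal{(\textbf A)} and \textnormal{(\textbf W)}.
\begin{itemize}
\item[1)] If $\Lambda\big(\frac{m-1}k\big)<0$, then Theorem \ref{thm:main} applies.
\item[2)] If $\Lambda\big(\frac{m-1}k\big)>0$ and \textnormal{(\textbf N)} holds, then the origin of \eqref{rde} is unstable. More precisely, there is $\eps_0>0$ such that every solution with deterministic initial datum and $x_0\ne0$ almost surely leaves the ball of radius $\eps_0$.
\end{itemize}
\end{theorem}
\begin{proof}
1) By continuity, $\Lambda(p)<0$ for some $p>q$. Then $\E|\Phi_T|^p<1$ for large $T$, and (\textbf M) follows by independence. Since $r$ is arbitrary, we can arrange $(k-1/r)p>m-1$. Lemma \ref{lem:weight} gives the rest of (\textbf R).

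2) \emph{Step 1: growth for the affine equation.} Let $\bar y_1'$ be an independent copy of $\bar y_1$. The function $(\Xi,z)\mapsto\E|\Xi(\bar y_1(z)-\bar y'_1(z))|^q$ of a matrix $\Xi$ and a point $z$ is continuous. By (\textbf N) it is positive on the compact set $\{|\Xi|=1,\ [z]=1\}$. We also have $\bar y_1(\eps x,\eps^ky)=\eps^k\bar y_1(x,y)$. Hence there is $c>0$ such that, for all $\Xi$, $z$ and all vectors $v$,
\[
\E|\Xi\bar y_1(z)+v|^q\ge2^{-q-1}\E|\Xi(\bar y_1(z)-\bar y_1'(z))|^q\ge c\,|\Xi|^q[z]^q .
\]
Now $\bar y_T=\Phi_{T-1}(\theta_1W)\bar y_1+v$, where both the matrix and $v$ are independent of $\bar y_1$. Therefore
\[
\E|\bar y_T(z)|^q\ge c\,\E|\Phi_{T-1}|^q\,[z]^q .
\]
Since $\Lambda(q)>0$, we can fix $T$ such that $\E|\bar y_T(z)|^q\ge3\cdot2^q[z]^q$ for all $z$.

\emph{Step 2: the nonlinear map.} Let $R$ be as in Lemma \ref{lem:flow} for this $T$. The set $\{x=0\}$ is invariant, so $\varphi_T^c(z)-e^{TA^c}x$ is a smooth matrix function applied to $x$. By Lemma \ref{lem:weight}, the Taylor monomials of this matrix function have weight at least $m-1$. Taylor's formula gives, for $|z|\le1$,
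\begin{equation}\label{nl}
|\varphi_T^c(z)-e^{TA^c}x|\le CR\,|x|\,[z]^q,\qquad|\varphi_T^s(z)-\bar y_T(z)|\le CR\,|z|\,[z].
\end{equation}
The second bound and Step 1 show that, for some $\eps_0>0$ and all $|z|\le\eps_0$,
\begin{equation}\label{sub}
\E|\varphi_T^s(z)|^q\ge\big(3-C'|z|^q\big)[z]^q\ge|y|^q+[z]^q .
\end{equation}
We take $\eps_0$ so small that the cut-off equals one near the closed ball of radius $\eps_0$.

\emph{Step 3: escape.} Let $z_n=(x_n,y_n)=Y_{nT}$ with $|z_0|\le\eps_0$ and $x_0\ne0$. Let $\tau=\inf\{n:|z_n|>\eps_0\}$. Because of the cut-off, $|y_n|\le1$ for all $n$. By \eqref{sub} and the independence of the increments,
\[
\E\sum_{n<\tau}[z_n]^q\le\sup_n\E|y_{n\wedge\tau}|^q\le1 .
\]
The variable $R_n=R(\theta_{nT}W)\ge1$ is independent of $z_0,\dots,z_n$. So $\sum_{n<\tau}R_n[z_n]^q$ also has finite expectation. On $\{\tau=\infty\}$ it follows that $x_n\to0$ almost surely. On the other hand, \eqref{nl} gives
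\[
|x_{n+1}|\ge(1-CR_n[z_n]^q)\,|x_n| .
\]
Moreover $x_n\ne0$ for all $n$, since the flow consists of diffeomorphisms that map $\{x=0\}$ onto itself. As $\sum_nR_n[z_n]^q<\infty$, we get $\inf_n|x_n|>0$. This contradiction shows that $\tau<\infty$ almost surely. Instability follows by taking a sequence of initial data tending to $0$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Examples}

\begin{example}[Validity and failure of the reduction principle]\label{ex:one}
Consider \eqref{ex} with $d=1$ and $\sigma\ne0$. Conditions (\textbf A) and (\textbf W) hold with $k=2$ and $m=3$. By Lemma \ref{lem:weight}, the reduced equation is, to leading order,
\[
\dot x=-\alpha(\theta_tW)x^3,\qquad\alpha(W)=\int_{-\infty}^0e^{\beta_0s-\sigma W_s}\,\txtd s .
\]
It is asymptotically stable for all $\sigma$ and $H$, because $\alpha>0$ and $\int_0^\infty\alpha(\theta_tW)\,\txtd t=\infty$.

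For $H<1/2$, Proposition \ref{prop:mom} gives (\textbf M) for every $p$. We have
\[
\ell_3=-\E\alpha=-\int_0^\infty e^{-\beta_0u+\sigma^2u^{2H}/2}\,\txtd u<0,
\]
so the origin is asymptotically stable for every $\sigma$.

For $H=1/2$ we have $\Lambda(1)=-\beta_0+\sigma^2/2$. Condition (\textbf N) holds. Indeed, $\bar y_1$ is lognormal up to sign if $x=0$ and $y\neq0$, and it is non-constant conditionally on $W_1$ if $x\ne0$. By Theorem \ref{thm:sharp}, the origin is asymptotically stable if $\sigma^2<2\beta_0$ and unstable if $\sigma^2>2\beta_0$.

The same conclusions hold if the first equation of \eqref{ex} is replaced by $\dot x=-x^3$. This is then the exact equation on every center manifold. The failure of the principle is therefore not caused by truncating the Taylor series.
\end{example}

\begin{example}[The first Lyapunov coefficient]\label{ex:two}
Let $n_c=1$, $\txtD G(0)=0$ and $\txtD F(0)=\operatorname{diag}(0,A^s)$, where the spectrum of $A^s$ lies in the open left half-plane. We make no assumption on $\txtD^2G(0)$. With $k=r=2$, write
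\[
G_i^c=\sigma_ix^2+\tau_ix^3+x\langle u_i,y\rangle+\dots,\qquad G_i^s=\delta_{i0}A^sy+\gamma_ix^2+\dots,
\]
where the omitted monomials have weight at least four and three, respectively. Define
\begin{equation}\label{l3}
\ell_3=\tau_0+\big\langle u_0,(-A^s)^{-1}\gamma_0\big\rangle+\frac{\Gamma(2H+1)}2\sum_{i=1}^d\big\langle u_i,(-A^s)^{1-2H}\gamma_i\big\rangle .
\end{equation}
\emph{If $\sigma_0\ne0$, the origin is unstable. Suppose that $\sigma_0=0$, and that either $H<1/2$ or $\sigma_1=\dots=\sigma_d=0$. Then the origin is asymptotically stable if $\ell_3<0$ and unstable if $\ell_3>0$.}

To prove this, put $Z=\sum_{i=0}^d\sigma_iW^i$ and identify polynomials with their coefficients. Expanding to second order in $\eps$ as in Lemma \ref{lem:weight} gives
\begin{equation}\label{a23}
a_2(t)=Z_t,\qquad a_3(t)=Z_t^2+\hat a(t),\qquad\hat a(t)=\sum_{i=0}^d\int_0^t\big(\tau_i+\langle u_i,\alpha_2(\theta_sW)\rangle\big)\,\txtd\bfW^i_s .
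\end{equation}
Here $\alpha_2(\theta_tW)=(-A^s)^{-1}\gamma_0+\sum_{i\ge1}O^i_t\gamma_i$, where $O^i_t=\int_{-\infty}^te^{A^s(t-s)}\,\txtd W^i_s$. If $\sigma_0\neq0$, Corollary \ref{cor:low} applies with $m=2$ and $\ell_2=\sigma_0$.

We claim that $\E\hat a(1)=\ell_3$. For distinct $i,j\ge1$ we have $\E\int_0^1O^i\,\txtd\bfW^j=0$ by symmetry. The matrices $O^i_t$ commute with each other and with $A^s$. The chain rule for $(O^i)^2$ and stationarity give $\E\int_0^1O^i\,\txtd\bfW^i=-A^s\,\E(O^i_0)^2$. Since $O^i_0=A^s\int_0^\infty e^{A^su}W^i_{-u}\,\txtd u$,
\[
\E(O^i_0)^2=\frac{(A^s)^2}2\int_0^\infty\!\!\int_0^\infty e^{A^s(u+v)}\big(u^{2H}+v^{2H}-|u-v|^{2H}\big)\,\txtd u\,\txtd v=\frac{\Gamma(2H+1)}2(-A^s)^{-2H}.
\]
This proves the claim. If $Z=0$, we conclude by Corollary \ref{cor:low} with $m=3$. If $\sigma_0=0$ and $H<1/2$, we conclude by Lemma \ref{lem:quad}.

The Hurst index alone can change the stability. For
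\[
\txtd x=-x^3\,\txtd t+xy\,\txtd\bfW,\qquad\txtd y=-27y\,\txtd t+x^2\,\txtd\bfW,
\]
we get $\ell_3=-1/2$ if $H=1/2$, and $\ell_3=\frac32\Gamma(5/3)-1>0$ if $H=1/3$. For the second example of \cite{BR}, formula \eqref{l3} gives $\ell_3=2$, so its origin is unstable.
\end{example}

\begin{example}[Bifurcations]
Let the vector fields depend smoothly on a parameter $\mu$. Suppose that $G_i^s(x,0)=O(|x|^k)$ and $G_i^c(0,y)=O(|y|^r)$ for all $\mu$, and that (\textbf A), (\textbf M) and (\textbf R) hold at $\mu=0$. Add a center variable $u$ with $\txtd u=0$, and put $\mu=\pm u^{m-1}$. The extended system satisfies the same assumptions. The only new term of order at most $m$ in the reduced flow is the first variation in $\mu$ of its linear part, and its average is $\mu Dx$ with
\[
D=\lim_{t\to\infty}\frac1t\int_0^te^{-sA^c}\,\partial_\mu\txtD_xF^c(0)\big|_{\mu=0}\,e^{sA^c}\,\txtd s .
\]
Take $\mu=\pm\eps^{m-1}$ and initial data as in Corollary \ref{cor:amp}. Then $\eps^{-1}e^{-tA^c}x_t$, in the time $|\mu|t$, converges almost surely and locally uniformly to the solution of $\xi'=\pm D\xi+\ell(\xi)$. On this time scale the averaged coefficient thus decides whether a pitchfork or Hopf bifurcation is supercritical or subcritical.
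\end{example}

\subsection{Comparison with other results}
The approximation theorem of \cite{BR} bounds the distance between the manifold and its Taylor polynomial at a fixed time and on a random ball. It assumes $n_c=n_s=1$ and $\txtD G(0)=\txtD^2G(0)=0$. We use the same coefficients, but not that theorem, since we need bounds along orbits that may leave the random ball.

Boxler \cite{Boxler} derives the asymptotic behavior of a random dynamical system from its center manifold, working in random norms adapted to the Lyapunov exponents. Such norms differ from the Euclidean norm by subexponential factors, which preserve exponential decay but not polynomial decay. Example \ref{ex:one} shows that the distinction matters. Local manifolds near a bifurcation and amplitude equations for small noise are studied in \cite{BW,Bloemker}. Here the noise intensity is fixed, and Theorems \ref{thm:main} and \ref{thm:sharp} concern infinite time. For the classical stability theory of stochastic equations, including reductions to deterministic systems, see \cite{Khas,Stan}.

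Chekroun, Liu, McWilliams and Wang \cite{CLMW} point out that large noise excursions destroy the slaving of the stable modes. It is also well known that stationary solutions of random affine equations have power tails, with index given by the positive zero of the moment Lyapunov exponent \cite{Goldie}. Theorems \ref{thm:main} and \ref{thm:sharp} turn these observations into an exact threshold for stability.

\appendix
\section{Verification of the moment condition}\label{app:mom}

\begin{proposition}\label{prop:mom}
Condition \textnormal{(\textbf M)} holds with exponent $p$ in each of the following cases.
\begin{itemize}
\item[1)] $H=1/2$ and $\Lambda(p)<0$.
\item[2)] $H\le1/2$ and $\E|\Phi_T|^{2p}<1$ for some $T$.
\item[3)] $H<1/2$, the matrices $A^s,B_1,\dots,B_d$ commute, the spectrum of $A^s$ lies in the open left half-plane, and $p>0$ is arbitrary.
\end{itemize}
\end{proposition}
\begin{proof}
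Case 1) follows from the independence of the increments.

For 2) we use \cite[Theorem 1(i)]{CDP}. It states that if $(X_1,\dots,X_n)$ is a centered Gaussian vector with block covariance $\Sigma\le2\operatorname{diag}(\Sigma_{11},\dots,\Sigma_{nn})$, then $\E\prod_if_i(X_i)\le\prod_i\|f_i(X_i)\|_{L^2}$ for all measurable $f_i\ge0$.

Let $X_i$ consist of the increments of $W$ along a uniform dyadic grid of $[(i-1)T,iT]$. For $H\le1/2$ the correlations $\rho(j)=\frac12(|j+1|^{2H}-2|j|^{2H}+|j-1|^{2H})$ are non-positive for $j\ne0$, and telescoping gives $\sum_{j\neq0}|\rho(j)|\le1$. So $\Sigma$ is diagonally dominant. The matrix $2\operatorname{diag}(\Sigma_{ii})-\Sigma$ differs from $\Sigma$ only in the signs of off-diagonal entries, and is therefore positive semidefinite. Apply the inequality to
\[
f_i(X_i)=\E\big[\,|\Phi_T(\theta_{(i-1)T}W)|^p\,\big|\,X_i\big]
\]
and refine the grid. Martingale convergence and Fatou's lemma give
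\[
\E\prod_{i=0}^{n-1}|\Phi_T(\theta_{iT}W)|^p\le\big(\E|\Phi_T|^{2p}\big)^{n/2}.
\]

In case 3) we have $\Phi_T=e^{TA^s}\exp(\sum_{i\ge1}B_iW^i_T)$. Hence $\E|\Phi_T|^{2p}\le Ce^{-cT+CT^{2H}}\to0$ as $T\to\infty$, and 2) applies.
\end{proof}

\section{Quadratic noise in the center equation}\label{app:quad}

\begin{lemma}\label{lem:quad}
In Example \ref{ex:two}, let $\sigma_0=0$ and $H<1/2$. Then Proposition \ref{prop:track} and Theorem \ref{thm:main} hold with $m=3$ and $\ell(\xi)=\ell_3\xi^3$, although $a_2$ need not vanish.
\end{lemma}
\begin{proof}
The vanishing of $a_2$ was used only to define $\ell$ and in Step 2 of Proposition \ref{prop:track}. We modify that step. Let $\chi_z(\xi)=\xi/(1-z\xi)$ be the flow of the vector field $\xi^2$. Put $z_n=\eps Z_n$ and $\hat a_n=\hat a(1,\theta^nW)$. Since $H<1/2$, we have $Z_n=o(|n|^{1/2})$ almost surely, so $\max_{n\in I_\eps}(|z_n|+|z_{n+1}|)\to0$. Moreover $\sum_{n\in I_\eps}|z_{n+1}-z_n|^3=O(\eps)$. By \eqref{stepx} and \eqref{a23}, the variables $\xi_n=x_n/\eps$ satisfy
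\[
\xi_{n+1}=\chi_{z_{n+1}-z_n}(\xi_n)+\eps^2\hat a_n\xi_n^3+e_n',\qquad\sum_n|e_n'|=o(1).
\]
Put $\tilde\xi_n=\chi_{-z_n}(\xi_n)$. The maps $\chi_{-z_n}$ converge to the identity in $C^1$ on bounded sets, uniformly in $n$, and $\eps^2\sum_{n\in I_\eps}|\hat a_n|=O(1)$. The flow property of $\chi$ therefore gives
\[
\tilde\xi_{n+1}=\tilde\xi_n+\eps^2\hat a_n\tilde\xi_n^3+e_n'',\qquad\sum_n|e_n''|=o(1),\qquad\max_n|\tilde\xi_n-\xi_n|=o(1).
\]
This is \eqref{rec} with $\ell_n(\xi)=\hat a_n\xi^3$. By Birkhoff's theorem the forward and backward averages of $\hat a_n$ converge to $\ell_3$. The rest of the argument is unchanged.
\end{proof}

The restriction $H<1/2$ cannot be removed. For $H=1/2$, consider $\txtd x=\ell_3x^3\,\txtd t+\sigma x^2\circ\txtd W$. The process $1/|\sigma x|$ is a Bessel process of dimension $1-2\ell_3/\sigma^2$. It is recurrent when $-\sigma^2/2\le\ell_3<0$, so the origin is unstable in that range.

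\end{document}
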